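\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[A trace that detects simple homotopy types]{A trace that detects simple homotopy types of even dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

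\begin{abstract}
Nagy, Nicholson and Powell proved that in each even dimension $n\geq 4$ there is a homotopy type containing infinitely many simple homotopy types of closed orientable manifolds, smooth ones if $n\geq 6$. We give a short proof. The manifolds are the ends of $h$-cobordisms with torsions $I-t^{-k}N$, for one explicit nilpotent matrix $N$. We distinguish them using Reidemeister torsion over a ring of Laurent series and a trace with values in $\F_p$. The proof needs no $K_2$, no prior results on Nil groups, and no computation of homotopy automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

Reidemeister torsion was invented to tell lens spaces apart. It shows that in every odd dimension at least three, a homotopy type of closed manifolds can split into several simple homotopy types; see \cite{Co73}. In even dimensions Poincar\'e duality makes such examples harder to find, and none were known until Nagy, Nicholson and Powell proved the following \cite[Theorem~A]{NNP}.

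\begin{thmx}\label{thm:main}
For each even $n\geq 4$, there are infinitely many closed, connected, orientable $n$-manifolds of a single homotopy type, no two of which are simple homotopy equivalent. They can be chosen smooth for $n\geq 6$, and are topological manifolds for $n=4$.
\end{thmx}

The purpose of this article is to give a short proof of Theorem~\ref{thm:main}. Beyond the basic properties of torsion, the only topological results we quote are the realisation and duality theorems for $h$-cobordisms. In dimension four, realisation depends on Freedman's work, as it does in \cite{NNP}. The algebraic input is the next theorem, which we prove from scratch by linear algebra.

Fix an odd prime $p$; the choice $p=3$ is enough. Let $C_\infty=\langle t\rangle$ and $C_{p^2}=\langle x\rangle$ be cyclic groups of the indicated orders, and put
\[
G=C_\infty\times C_{p^2},\qquad R=\Z C_{p^2},\qquad \Lambda=R[[t]][t^{-1}]\supseteq R[t,t^{-1}]=\Z G.
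\]

\begin{thmx}\label{thm:algebra}
There are homomorphisms $\Phi_j\colon K_1(\Lambda)\to\F_p$, for $j\geq 1$, with the following properties.
\begin{enumerate}[\normalfont (a)]
\item $\Phi_j$ vanishes on $t$ and on every matrix in $\GL(R[[t]])$.
\item If $k>j$, then $\Phi_j(I-t^{-k}N)=0$ for every nilpotent matrix $N$ over $R$.
\item There is a nilpotent matrix $N$ over $R$ such that $\Phi_k(I-t^{-k}N)=k$ for all $k\geq 1$.
\end{enumerate}
\end{thmx}

By (a), each $\Phi_j$ vanishes on $\pm G$. It therefore induces a homomorphism on the Whitehead group $\Wh(G)=K_1(\Z G)/{\pm G}$, which we also call $\Phi_j$.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Let $L$ be an $(n-1)$-dimensional lens space with fundamental group $C_{p^2}$. For $k$ prime to $p$, let $M_k$ be the far end of an $h$-cobordism on $S^1\times L$ with torsion $[I-t^{-k}N]$. Since $t-1$ is a unit of $\Lambda$, the chain complex of $S^1\times L$ is acyclic over $\Lambda$. Its Reidemeister torsion is trivial, so the $\Phi_j$ vanish on the torsion of every homotopy automorphism. It follows that $k$ is determined by the simple homotopy type of $M_k$: it is the least $j$ for which $\Phi_j$ is nonzero on the torsion of some homotopy equivalence $M_k\to S^1\times L$.

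To construct $\Phi_j$, we use the two ramified discrete valuation rings obtained by sending $x$ to roots of unity of orders $p$ and $p^2$. A nilpotent matrix over $R$ can be triangularised over each of them. Both rings carry the derivation $s(x)\mapsto s'(1) \bmod p$, so each triangularising basis defines a connection. The trace of the matrix against the difference of the two connections turns out to be independent of the bases, and it is easy to compute.

\subsection{Comparison with earlier work}

The strategy of realising Nil classes by $h$-cobordisms on $S^1\times L$ is that of \cite{NNP}. Much earlier, Farrell and Hsiang \cite{FH67} found $h$-cobordisms with non-homeomorphic ends on the product of a torus and a lens space with fundamental group $C_{p^2}$.

If one keeps only what Theorem~\ref{thm:main} requires, the argument of \cite{NNP} has two inputs besides the theory of $h$-cobordisms. The first is algebraic. It combines the nonvanishing of $NK_1(\Z C_m)$ for $m$ not square-free \cite{Ma75,We09}, Farrell's theorem that a nonzero Nil group is not finitely generated \cite{Fa77}, and the Bass--Heller--Swan decomposition with its involution. The second is that all homotopy automorphisms of $S^1\times L$ are simple, which is deduced from Khan's description of them \cite{Kh17} and Anderson's formula for fibre homotopy equivalences \cite{An74}. Goldman \cite{Go26} has given an alternative to the second input, a vanishing theorem for nilpotent spaces, but his application to manifolds still uses the first. Here Theorem~\ref{thm:algebra} replaces the first input and Proposition~\ref{prop:haut} replaces the second.

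Several ideas in our proof have precedents. Torsion over Laurent series is familiar from circle-valued Morse theory, and Goldman's argument also exploits a map to the circle. The passage from invertible matrices to nilpotent endomorphisms in Section~\ref{s:proof-B} is the one in \cite[Chapter~XII]{Ba68}, carried out for Laurent series by Pajitnov and Ranicki \cite{PR00}. Playing the substitution $t\mapsto t^k$ against $k$th powers is Farrell's device \cite{Fa77}. First-order comparison of the components of a group ring underlies the nonvanishing results of Weibel \cite{We09} for $C_4$ and Nicholson \cite[Section~4]{Ni26} for $C_p\times C_p$, as well as Schmieding's explicit matrix over $\Z C_4$ \cite{Sc15}. Those arguments pass through Mayer--Vietoris sequences and Dennis--Stein symbols in $K_2$. Our contribution is to make the comparison directly on nilpotent endomorphisms, by the trace of Section~\ref{s:trace}, and to give an example on which it can be evaluated by hand.

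We do not reprove the further results of \cite{NNP} on simple homotopy manifold sets. For pairs of smooth $4$-manifolds that are homotopy equivalent without being simple homotopy equivalent, see the recent work of Kasprowski and Nicholson \cite{KN26}.

\subsection*{Organisation of the paper}

Section~\ref{s:prelim} states the results we quote. In Section~\ref{s:proof-A} we prove Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:algebra}. Section~\ref{s:trace} constructs the trace, and Section~\ref{s:proof-B} deduces Theorem~\ref{thm:algebra}.

\subsection*{Conventions}

Manifolds are compact and connected. The groups $K_1$ and $\Wh$ are written additively. The notation $p$, $G$, $R$ and $\Lambda$ is fixed throughout.

\section{Preliminaries}\label{s:prelim}

\subsection{Torsion}

A finite, based, acyclic chain complex over a commutative ring $S$ has a torsion in $K_1(S)/\{\pm1\}$. It is natural under extension of scalars and additive in based short exact sequences \cite[\S3]{Mi66}. The Whitehead torsion $\tau(f)\in\Wh(\pi_1Y)$ of a homotopy equivalence $f\colon X\to Y$ of finite CW complexes is the torsion of the mapping cone of the induced chain map of universal covers. It depends only on the homotopy class of $f$, vanishes exactly when $f$ is simple, and satisfies
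\begin{equation}\label{eq:composition}
\tau(g\circ f)=\tau(g)+g_*\tau(f);
\end{equation}
see \cite[\S22]{Co73}. All of this applies to topological manifolds through their canonical simple homotopy types, which for smooth manifolds are the usual ones \cite[Essay~III, \S\S4--5]{KS77}.

\subsection{Realisation and duality}

For an $h$-cobordism $(W;M,M')$, write $\tau(W,M)$ and $\tau(W,M')$ for the torsions of the two inclusions, and identify $\pi_1W$ with $\pi_1M$.

\begin{theorem}[Realisation]\label{thm:realisation}
Let $M$ be a closed smooth $n$-manifold with abelian fundamental group, where $n\geq4$, and let $\xi\in\Wh(\pi_1M)$. There is an $h$-cobordism $(W;M,M')$ with $\tau(W,M)=\xi$, which is smooth if $n\geq5$ and topological if $n=4$.
\end{theorem}

For $n\geq5$ this is \cite[Theorem~11.1]{Mi66}. For $n=4$ it is \cite[Theorem~3.5]{KPR22}, which applies because abelian groups are good in the sense of \cite{FQ90}.

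\begin{theorem}[Duality {\cite[\S10]{Mi66}}]\label{thm:duality}
An $h$-cobordism $(W;M,M')$ between closed orientable $n$-manifolds satisfies $\tau(W,M')=(-1)^n\,\ol{\tau(W,M)}$. Here the bar denotes the conjugate transpose with respect to inversion of group elements.
\end{theorem}

The formula comes from turning a handle decomposition upside down. It holds for five-dimensional topological $h$-cobordisms too, since these have handle decompositions \cite[Theorem~9.1]{FQ90}.

Let $f\colon M'\to M$ be the inclusion into $W$ followed by a deformation retraction onto $M$, and let $\xi=\tau(W,M)$. For $n$ even, Theorem~\ref{thm:duality} and \eqref{eq:composition} give
\begin{equation}\label{eq:ends}
\tau(f)=\ol{\xi}-\xi.
\end{equation}

\section{The proof of Theorem \ref{thm:main}}\label{s:proof-A}

Let $n\geq4$ be even, and let $L$ be any closed orientable smooth $(n-1)$-manifold with $\pi_1L=C_{p^2}$, for instance a lens space. Put $M=S^1\times L$, so that $\pi_1M=G$. Every automorphism $\theta$ of $G$ preserves the torsion subgroup, and hence satisfies
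\begin{equation}\label{eq:theta}
\theta(R)=R\qquad\text{and}\qquad\theta(t)=x^ct^{\pm1}\ \text{ for some }c.
\end{equation}

\subsection{Homotopy automorphisms}

\begin{proposition}\label{prop:haut}
For every homotopy equivalence $h\colon M\to M$, the image of $\tau(h)$ in $K_1(\Lambda)/{\pm G}$ is zero.
\end{proposition}

\begin{proof}
Give $M$ a product cell structure, with two cells in $S^1$. For an automorphism $\theta$ of $G$, let $C^\theta$ be the based complex obtained from $C_*(\wt M)$ by extending scalars along $\Z G\xrightarrow{\theta}\Z G\subseteq\Lambda$. Adding the cells of $L$ one at a time filters $C^\theta$ by based subcomplexes. A $d$-cell contributes the quotient
\[
\Lambda\xrightarrow{\ \theta(t)-1\ }\Lambda
\]
in degrees $d+1$ and $d$. By \eqref{eq:theta} and the geometric series, $\theta(t)-1$ is a unit of $\Lambda$. So $C^\theta$ is acyclic, with torsion $\pm\chi(L)[\theta(t)-1]$. This is zero, as $L$ has odd dimension.

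Now take $\theta=\pi_1(h)$. Over $\Lambda$, the mapping cone defining $\tau(h)$ has $C^{\Id}$ as a based subcomplex, and the quotient is a shift of $C^\theta$. Its torsion therefore vanishes.
\end{proof}

\subsection{The manifolds}

Let $N$ be the matrix of Theorem~\ref{thm:algebra}(c). Since $N$ is nilpotent, $I-t^{-k}N$ is invertible over $\Z G$ for each $k\geq1$. Theorem~\ref{thm:realisation} gives an $h$-cobordism $(W_k;M,M_k)$ with $\tau(W_k,M)=[I-t^{-k}N]$. Each $M_k$ is a closed $n$-manifold homotopy equivalent to $M$, hence connected and orientable, and it is smooth if $n\geq6$. Thus Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:explicit}
The manifolds $M_k$ with $p\nmid k$ have distinct simple homotopy types.
\end{theorem}

\begin{proof}
By \eqref{eq:ends}, there are homotopy equivalences $f_k\colon M_k\to M$ with
\[
\tau(f_k)=[I-t^k\ol N]-[I-t^{-k}N].
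\]
Suppose that $g\colon M_k\to M_j$ is a simple homotopy equivalence, where $j<k$ and $p\nmid j$. Choose a homotopy equivalence $h\colon M\to M$ with $h\circ f_k\simeq f_j\circ g$. By \eqref{eq:composition},
\begin{equation}\label{eq:compare}
\tau(f_j)=\tau(h)+h_*\tau(f_k).
\end{equation}
Theorem~\ref{thm:algebra}(a) and (c) give $\Phi_j(\tau(f_j))=-j\neq0$. On the other hand, $\Phi_j(\tau(h))=0$ by Proposition~\ref{prop:haut}. By \eqref{eq:theta}, the element $h_*\tau(f_k)$ is a difference of two classes of the form $[I-t^{\pm k}N']$ with $N'$ nilpotent over $R$, and $\Phi_j$ vanishes on these by Theorem~\ref{thm:algebra}(a) and (b). This contradicts \eqref{eq:compare}.
\end{proof}

\section{A trace for nilpotent endomorphisms}\label{s:trace}

In this section we construct an additive invariant of nilpotent endomorphisms of projective $R$-modules, and show that it is not identically zero.

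\subsection{Connections}

Put $e=x-1$. For $i=1,2$, let $\Psi_i$ be the $p^i$th cyclotomic polynomial, let $a_i=p^{i-1}(p-1)$ be its degree, and define the $R$-algebra
\[
\OO_i=\Z_{(p)}[x]/(\Psi_i).
\]
We have $\Psi_i\equiv e^{a_i}\bmod p$ and $\Psi_i(1)=p$, so $\Psi_i$ is an Eisenstein polynomial in $e$. Hence $\OO_i$ is a discrete valuation ring, in which $e^{a_i}=pw_i$ for a unit $w_i$.

Define $\varepsilon,D\colon\Z_{(p)}[x]\to\F_p$ by $\varepsilon(s)=s(1)$ and $D(s)=s'(1)$. Both vanish on the ideal $(p,e^2)$. Since $p$ is odd we have $a_i\geq2$, so this ideal contains $\Psi_1$, $\Psi_2$ and $x^{p^2}-1$. Thus the ring homomorphism $\varepsilon$ and the derivation $D$ are defined compatibly on $R$, $\OO_1$ and $\OO_2$.

Let $S$ be one of these three rings, and let $V$ be a finitely generated projective $S$-module. Write $V_0=\F_p\otimes_SV$ for its reduction along $\varepsilon$, and $[v]\in V_0$ for the image of $v\in V$. A \emph{connection} on $V$ is an additive map $\nabla\colon V\to V_0$ such that
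\[
\nabla(sv)=\varepsilon(s)\nabla v+D(s)[v]\qquad(s\in S,\ v\in V).
\]
A basis $B=(v_l)$ of $V$ determines the connection $\nabla_B(\sum s_lv_l)=\sum D(s_l)[v_l]$, which vanishes on $B$.

The difference of two connections is $S$-linear, so it induces an endomorphism of $V_0$. For an endomorphism $N$ of $V$, we can therefore set
\[
\langle\nabla,\nabla'\rangle_V=\tr\bigl(N\circ(\nabla-\nabla')\colon V_0\to V_0\bigr)\in\F_p,
\]
leaving $N$ implicit in the notation. By linearity of the trace,
\begin{equation}\label{eq:cocycle}
\langle\nabla,\nabla''\rangle_V=\langle\nabla,\nabla'\rangle_V+\langle\nabla',\nabla''\rangle_V.
\end{equation}
Suppose that $U$ is a direct summand of the $S$-module $V$ with $NU\subseteq U$, and that $\nabla$ and $\nabla'$ map $U$ into $U_0$. They then induce connections on $U$ and $V/U$, and the trace of a block triangular matrix gives
\begin{equation}\label{eq:blocks}
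\langle\nabla,\nabla'\rangle_V=\langle\nabla,\nabla'\rangle_U+\langle\nabla,\nabla'\rangle_{V/U}.
\end{equation}
If $B$ extends a basis of $U$, then $\nabla_B$ maps $U$ into $U_0$, and the induced connections are those of the induced bases.

\subsection{Definition of the trace}

Call an ordered basis \emph{triangular} for $N$ if $N$ maps each basis vector into the span of the strictly earlier ones.

\begin{lemma}\label{lem:triangular}
Let $N$ be a nilpotent endomorphism of a finitely generated free $\OO_i$-module $V$. Then $V$ has a triangular basis, and $\langle\nabla_B,\nabla_{B'}\rangle_V=0$ for any two triangular bases $B$ and $B'$.
\end{lemma}

\begin{proof}
Filter $V$ by the kernels $\ker N^l$. The successive quotients are torsion-free, hence free. So there are bases in which each $\ker N^l$ is spanned by an initial segment. We call these \emph{adapted}; they are triangular. If $B$ and $B'$ are adapted, then $\nabla_B-\nabla_{B'}$ preserves the induced filtration of $V_0$, while $N$ strictly lowers it. Hence $\langle\nabla_B,\nabla_{B'}\rangle_V=0$.

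For the general case we use induction on the rank of $V$, rank zero being trivial. By \eqref{eq:cocycle} and the adapted case, it suffices to find, for each triangular $B$, some adapted $B'$ with $\langle\nabla_B,\nabla_{B'}\rangle_V=0$. The first vector of $B$ spans a summand $U$ of $V$ contained in $\ker N$, so there is an adapted basis $B'$ with the same first vector. Apply \eqref{eq:blocks}. The term for $U$ vanishes since $NU=0$. The term for $V/U$ vanishes by induction, since $B$ and $B'$ induce triangular bases of $V/U$.
\end{proof}

\begin{definition}\label{def:phi}
Let $N$ be a nilpotent endomorphism of a finitely generated projective $R$-module $P$. For $i=1,2$, choose a triangular basis $B_i$ of the free module $P_i=\OO_i\otimes_RP$. Since $(P_i)_0=P_0$, composing $\nabla_{B_i}$ with $P\to P_i$ gives a connection $\nabla_i$ on $P$. Define
\[
\varphi(P,N)=\langle\nabla_2,\nabla_1\rangle_P=\tr\bigl(N\circ(\nabla_2-\nabla_1)\bigr)\in\F_p.
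\]
\end{definition}

\begin{lemma}\label{lem:additive}
The element $\varphi(P,N)$ is independent of $B_1$ and $B_2$. If $0\to(P',N')\to(P,N)\to(P'',N'')\to0$ is an exact sequence of such pairs, then $\varphi(P,N)=\varphi(P',N')+\varphi(P'',N'')$.
\end{lemma}

\begin{proof}
Replacing $B_i$ by $B_i'$ changes $\varphi$ by $\pm\langle\nabla_{B_i},\nabla_{B_i'}\rangle_{P_i}$, which is zero by Lemma~\ref{lem:triangular}. The sequence splits over $R$, so it remains exact over $\OO_i$. Take $B_i$ to be a triangular basis of $P_i'$ followed by lifts of a triangular basis of $P_i''$, and apply \eqref{eq:blocks}.
\end{proof}

\subsection{An endomorphism with nonzero trace}

Let $m=p^2$. In $R$ we have $e^m\equiv x^m-1=0\bmod p$, so there is a homomorphism of $R$-algebras
\[
R[u]/(u^m)\to R/pR,\qquad u\mapsto e.
\]
Let $P$ be its kernel, the ideal $(p,u-e)$, and let $N\colon P\to P$ be multiplication by $u$. Then $N^m=0$. Put
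\[
b_0=p,\qquad b_l=u^l-eu^{l-1}\quad(1\leq l<m).
\]
The elements $1,b_1,\dots,b_{m-1}$ form an $R$-basis of $R[u]/(u^m)$, and all but the first lie in $P$. Hence $P$ is free with basis $b_0,\dots,b_{m-1}$.

\begin{proposition}\label{prop:example}
For this pair, $\varphi(P,N)=1$.
\end{proposition}

\begin{proof}
Let $\nabla$ denote the connection of the basis $b_0,\dots,b_{m-1}$, both on $P$ and on $P_i$. Fix $i$, and write $a=a_i$ and $w=w_i$, so that $2\leq a<m$. Since $p\neq0$ in the domain $\OO_i$, we may identify $P_i$ with the span of the $b_l$ in $\OO_i[u]/(u^m)$. There we have
\begin{equation}\label{eq:powers}
u^a=wb_0+\sum_{l=1}^ae^{a-l}b_l,\qquad\quad u^l=b_l+eu^{l-1}\quad(a<l<m).
\end{equation}
As $w$ is a unit, we can exchange $b_0$ for $u^a$, and then $b_l$ for $u^l$ for each $l>a$ in turn. This gives a basis
\[
B_i=(u^{m-1},\dots,u^{a+1},u^a,b_a,\dots,b_1)
\]
of $P_i$. It is triangular, because $Nu^l=u^{l+1}$, $Nb_a=u^{a+1}-eu^a$, and $Nb_l=b_{l+1}$ for $1\leq l<a$.

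We compute $T=N\circ(\nabla-\nabla_i)$ in this basis. For $v\in B_i$ we have $T[v]=N\nabla v$. Since $\varepsilon(e)=0$ and $D(e)=1$, equation \eqref{eq:powers} gives
\[
\nabla u^a=D(w)[b_0]+[b_{a-1}],\qquad\quad\nabla u^l=[u^{l-1}]\quad(a<l<m).
\]
Also $Nb_0=pb_1+eb_0$, so $N[b_0]=0$. Therefore
\[
T[b_l]=0\quad(1\leq l\leq a),\qquad T[u^a]=[b_a],\qquad T[u^l]=[u^l]\quad(a<l<m).
\]
Only the last family contributes to the trace, so $\langle\nabla,\nabla_i\rangle_P=m-1-a_i$. By \eqref{eq:cocycle},
\[
\varphi(P,N)=\langle\nabla,\nabla_1\rangle_P-\langle\nabla,\nabla_2\rangle_P=a_2-a_1=(p-1)^2=1\in\F_p.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{thm:algebra}}\label{s:proof-B}

\subsection{Construction of the homomorphisms}

Let $F=R[[t]]^r$. For a matrix $A\in\GL_r(\Lambda)$ with entries in $R[[t]]$, put $P_A=F/AF$. For large $q$ the matrix $t^qA^{-1}$ has entries in $R[[t]]$, so $t^qP_A=0$. The map $A\colon F\to F$ has an $R$-linear left inverse: apply $A^{-1}$ and discard the negative powers of $t$. Hence $F\to P_A$ splits over $R$, and $P_A$ is a summand of the free $R$-module $F/t^qF$. Thus $P_A$ is finitely generated and projective over $R$, with $t$ acting nilpotently, and we define
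\[
\Phi_j(A)=\varphi(P_A,t^j).
\]
For two such matrices there is an exact sequence of $R[t]$-modules
\[
0\to P_{A'}\xrightarrow{\ A\ }P_{AA'}\to P_A\to0,
\]
and $P_{A\oplus A'}=P_A\oplus P_{A'}$. By Lemma~\ref{lem:additive}, $\Phi_j$ takes products and block sums to sums. Moreover $\Phi_j(tI)=0$, since $t$ acts as zero on $P_{tI}$.

For arbitrary $A\in\GL_r(\Lambda)$ we may therefore set $\Phi_j(A)=\Phi_j(t^qA)$, for any sufficiently large $q$. This is a homomorphism, compatible with stabilisation, and so it descends to $\Phi_j\colon K_1(\Lambda)\to\F_p$.

\subsection{Verification of the properties}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
We have seen that $\Phi_j(t)=0$, and $P_A=0$ if $A\in\GL_r(R[[t]])$. This proves (a).

Let $N$ be a nilpotent $r\times r$ matrix over $R$ and put $A=t^kI-N$, so that $\Phi_j(I-t^{-k}N)=\varphi(P_A,t^j)$. As $N$ is nilpotent, $A$ divides a power of $tI$ already over $R[t]$. Division with remainder then gives
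\[
P_A=R[t]^r/AR[t]^r=R^r\oplus tR^r\oplus\dots\oplus t^{k-1}R^r.
\]
Here $t$ maps each summand identically to the next, except that it maps the last to the first by $N$. If $(v_1,\dots,v_r)$ is a triangular basis for $N$ over $\OO_i$, then
\[
(t^{k-1}v_1,\dots,tv_1,v_1,\ \dots,\ t^{k-1}v_r,\dots,tv_r,v_r)
\]
is triangular for $t$, and hence for every $t^j$. With these bases, the endomorphism $\nabla_2-\nabla_1$ for $P_A$ is the block sum of $k$ copies of the one for $(R^r,N)$.

If $j<k$, then all diagonal blocks of $t^j$ are zero, so $\varphi(P_A,t^j)=0$. This proves (b). If $j=k$, then $t^k$ is the block sum of $k$ copies of $N$, so
\[
\Phi_k(I-t^{-k}N)=k\,\varphi(R^r,N).
\]
Taking $N$ to be the matrix of the endomorphism in Proposition~\ref{prop:example} proves (c).
\end{proof}

\end{document}
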